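\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\rep}{rep}

\title{Short Proofs for the Local Properties Problem\\ for Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n,k,\ell)$ be the least number of positive differences in a set of $n$ reals of which every $k$ determine at least $\ell$ positive differences. Das proved that $g(n,k,\lceil (c-1)(k-1)/c\rceil^2)=o(n^c)$ for $1<c\le 2$. Together with a lower bound, this shows that for even $k$ the function $g$ first becomes quadratic in $n$ at $\ell=k^2/4+1$. We give a short, self-contained proof, in a slightly sharper form. The technical part of the original argument is replaced by a greedy choice of equations through the smallest element of a set. The same idea gives a short proof of Das's refinement for odd $k$.
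\end{abstract}

\section{Introduction}

\subsection{Background}

In a local properties problem, one assumes that all small parts of an object are varied and asks how varied the whole must be. The model case, raised by Erd\H{o}s and Shelah and studied by Erd\H{o}s and Gy\'arf\'as \cite{EG}, asks how many colors are needed for the edges of $K_n$ if each $K_k$ must receive at least $\ell$ of them. We consider the arithmetic analogue, proposed by Dvir (see \cite{PS}).

\subsection{The problem for difference sets}

Following the convention for this problem, we write $A-A$ for the set of \emph{positive} differences of a finite set $A\subseteq\RR$. The set $A$ has the \emph{$(k,\ell)$-local property} if $\abs{B-B}\ge\ell$ for each $k$-element $B\subseteq A$. Let $g(n,k,\ell)$ be the smallest value of $\abs{A-A}$ among $n$-element sets with this property, or $+\infty$ if there are none. Asymptotic notation refers to $n\to\infty$ with the other parameters fixed. The \emph{quadratic threshold} is the least $\ell$ with $g(n,k,\ell)=\Omega(n^2)$.

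\subsection{Previous bounds}

Fish, Pohoata, and Sheffer \cite{FPS} showed that $g(n,k,k^2/4+1)=\Omega(n^{2-8/k})$ when $4\mid k$. For even $k$, Li \cite{Li} showed that the quadratic threshold is at most $3k^2/8-3k/4+2$. Upper bounds on $g$ for $\ell$ subquadratic in $k$ appear in \cite{FLS,FPS,Li}, the last of these by a random construction.

Das \cite{Das} obtained the first nontrivial upper bounds with $\ell$ quadratic in $k$. She determined the quadratic threshold for even $k$ and confined it to four values for odd $k$. In a sequel \cite{DasGap}, which builds on the same argument, she improved the two $o(n^2)$ bounds behind these results to $O(n^c)$ for an absolute constant $c<2$.

\subsection{Our results}

We reprove the three bounds on which \cite{Das} rests; we do not reprove the result of \cite{DasGap}. Their best-known consequence is the following.

\begin{corollary}[Das]\label{cor:threshold}
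For even $k$, the quadratic threshold is $\frac{k^2}{4}+1$. For odd $k\ge3$, it is at least $\frac{(k+1)^2}{4}-3$ and at most $\frac{(k+1)^2}{4}$.
\end{corollary}

The main theorem is the family of upper bounds. In the statement below, \eqref{eq:das} is Das's theorem, and \eqref{eq:main} sharpens it by removing an arbitrarily small loss in the exponent.

\begin{theorem}\label{thm:upper}
For all integers $k$ and $D$ with $1\le D\le k/2$, we have
\begin{equation}\label{eq:main}
g(n,k,D^2)=O\bigl(n^{\frac{k-1}{k-D}}\bigr).
\end{equation}
Consequently, for all $k\ge1$ and $1<c\le2$,
\begin{equation}\label{eq:das}
g\left(n,k,\ceil{\frac{(c-1)(k-1)}{c}}^2\right)=o(n^c).
\end{equation}
\end{theorem}

The other two bounds are the refinement for odd $k$ (stated in \cite{Das} with $o(n^2)$) and the family of lower bounds.

\begin{proposition}\label{prop:odd}
For odd $k$, we have $g\bigl(n,k,\frac{(k+1)^2}{4}-4\bigr)=O(n^{2-1/k})$.
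\end{proposition}

\begin{theorem}\label{thm:lower}
If $t\ge1$ and $2^t\mid k$, then $g\bigl(n,k,\frac{3^{t-1}}{4^t}k^2+\frac{3^{t-1}+1}{2}\bigr)=\Omega\bigl(n^{1+\frac1{2^t-1}}\bigr)$.
\end{theorem}

The plan for the upper bounds is Das's. A set with few differences satisfies many independent equations $a+b=c+d$, and a random set contains few such subsets. The difficulty lies in the first statement. Das proves it by bounding the repeated differences at an \emph{arbitrary} element of the set. This requires a study of the minimal families of equations that imply a further equation, and of how these families overlap \cite[Section 2.4]{Das}. The odd case requires a further classification of such families \cite[Section 3]{Das}.

Our observation is that it is enough to treat the \emph{smallest} element. There, the order of the reals lets us choose the equations so that they form a triangular system (Lemma \ref{lem:min}), and implications between equations never need to be studied. Induction by deleting an extreme point is familiar from the proof of Freiman's lemma \cite{Freiman}. What we believe to be new is Lemma \ref{lem:min}'s greedy proof and the pigeonhole and parity argument for odd $k$. The proof of Theorem \ref{thm:lower} was already elementary, and we only condense it.

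Sections \ref{sec:upper}, \ref{sec:odd} and \ref{sec:lower} prove Theorem \ref{thm:upper}, Proposition \ref{prop:odd} and Theorem \ref{thm:lower}, and Section \ref{sec:cons} deduces Corollary \ref{cor:threshold}. No outside results are needed.

\section{Proof of Theorem \ref{thm:upper}: The upper bounds}\label{sec:upper}

\subsection{Setup}

Let $B\subseteq\RR$ be finite, and let $(e_b)_{b\in B}$ be the standard basis of $\RR^B$. A \emph{relation} of $B$ is a nonzero vector
\[
e_a+e_b-e_c-e_d\qquad\text{with } a,b,c,d\in B \text{ and } a+b=c+d.
\]
We allow $a=b$ or $c=d$. The sets $\{a,b\}$ and $\{c,d\}$ are disjoint, since otherwise the vector would vanish. An element \emph{appears} in a relation if its coordinate is nonzero. The \emph{rank} $r(B)$ is the dimension of the span of all relations of $B$.

Write $[N]=\{1,\dots,N\}$. The proof has two steps.

\begin{lemma}\label{lem:random}
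Let $1\le D<k$ be integers. There is an $n$-element set $A\subseteq[N]$, with $N=O\bigl(n^{\frac{k-1}{k-D}}\bigr)$, all of whose $k$-element subsets have rank less than $k-D$.
\end{lemma}

\begin{lemma}\label{lem:rank}
Let $D\ge1$ be an integer. If $\abs B\ge2D$ and $\abs{B-B}<D^2$, then $r(B)\ge\abs B-D$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemma \ref{lem:rank}, the set $A$ from Lemma \ref{lem:random} has the $(k,D^2)$-local property. Since $\abs{A-A}<N$, this proves \eqref{eq:main}.

The case $k=1$ of \eqref{eq:das} is trivial. For $k\ge2$, put $D=\ceil{(c-1)(k-1)/c}$. Then $1\le D\le\ceil{(k-1)/2}\le k/2$. Also $D<k-\frac{k-1}{c}$, so the exponent in \eqref{eq:main} is less than $c$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:random}}

We begin with a standard count (compare \cite[Lemma 3.5]{GM}):
\begin{equation}\label{eq:count}
\#\{B\subseteq[N]:\ \abs B=k,\ r(B)\ge r\}\le k^{4r}N^{k-r}.
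\end{equation}
Indeed, the elements of such a set, listed in increasing order, solve a system of $r$ independent equations of the form $x_{i_1}+x_{i_2}=x_{i_3}+x_{i_4}$. There are at most $k^{4r}$ such systems. Each has $k-r$ free variables, and hence at most $N^{k-r}$ solutions in $[N]^k$.

Put $C=k^{4(k-D)}$, and let $N$ be the least positive integer with $N^{k-D}\ge C2^kn^{k-1}$. Then $N\ge2n$, since $D\ge1$. Form $T$ by keeping each element of $[N]$ independently with probability $p=2n/N$. Let $X$ count the $k$-element subsets of $T$ of rank at least $k-D$. By \eqref{eq:count},
\[
\EE X\le CN^Dp^k=\frac{C2^kn^k}{N^{k-D}}\le n.
\]
As $\EE\abs T=2n$, some outcome has $\abs T-X\ge n$. Delete one element from each subset counted by $X$, and let $A$ consist of any $n$ of the remaining elements. \qed

\subsection{Proof of Lemma \ref{lem:rank}}

Let $\rep(B)=\binom{\abs B}{2}-\abs{B-B}$ be the number of repeated differences. Call two elements of $B$ \emph{neighbors} if they appear with opposite signs in some relation, and let $\deg(v)$ be the number of neighbors of $v$. For every $v\in B$ we have
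\begin{align}
\rep(B)&\le\rep(B\setminus\{v\})+\deg(v),\label{eq:del-rep}\\
r(B\setminus\{v\})&\le r(B)-1\qquad\text{if }\deg(v)>0.\label{eq:del-rank}
\end{align}
For \eqref{eq:del-rep}, suppose that $a\ne v$ is not a neighbor of $v$. If $a-v=c-b$ with $b,c\in B$, then $e_a+e_b-e_v-e_c$ must vanish, so $(c,b)=(a,v)$. Thus $\{a,v\}$ is the only pair with difference $\abs{a-v}$. Deleting $v$ therefore removes $\abs B-1$ pairs and at least $\abs B-1-\deg(v)$ differences. For \eqref{eq:del-rank}, a relation in which $v$ appears is not in the span of the relations of $B\setminus\{v\}$.

The following lemma is the key step. We prove it in the next subsection.

\begin{lemma}\label{lem:min}
The element $v=\min B$ appears in at least $\deg(v)/2$ linearly independent relations.
\end{lemma}

It gives a quick proof of an inequality of Das \cite[Section 2.3]{Das}.

\begin{lemma}\label{lem:rep}
If $B$ has rank $r$, then $\rep(B)\le r(r+1)$.
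\end{lemma}

\begin{proof}
We induct on $\abs B$, the case $\abs B\le1$ being trivial. Let $v=\min B$. If $\deg(v)=0$, then \eqref{eq:del-rep} and induction give the claim. Otherwise $B\setminus\{v\}$ has rank at most $r-1$, while $\deg(v)\le2r$ by Lemma \ref{lem:min}. Hence $\rep(B)\le(r-1)r+2r=r(r+1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
We induct on $\abs B$. If $\abs B=2D$, then $\rep(B)>\binom{2D}{2}-D^2=(D-1)D$, so $r(B)\ge D$ by Lemma \ref{lem:rep}. If $\abs B>2D$, then the previous case, applied to any $2D$ of its elements, shows that $B$ has a relation. Choose $v$ appearing in it. By \eqref{eq:del-rank} and induction, $r(B)\ge r(B\setminus\{v\})+1\ge\abs B-D$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:min}}

We choose relations greedily. At step $i$, let $a_i$ be the largest neighbor of $v$ that is not among $a_1,b_1,\dots,a_{i-1},b_{i-1}$, and choose a relation
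\[
R_i=e_{a_i}+e_{b_i}-e_v-e_{c_i}.
\]
Stop when no neighbor is left. Each step uses up at most two neighbors, so there are at least $\deg(v)/2$ steps.

Since $v$ is the smallest element, $b_i>v$, and so $c_i=a_i+b_i-v>a_i$. For $j>i$ we thus have
\[
v<a_j<a_i<c_i\qquad\text{and}\qquad a_j\ne b_i.
\]
So $a_j$ appears in $R_j$ but in no earlier relation, and the chosen relations are linearly independent. \qed

\medskip
This completes the proof of Theorem \ref{thm:upper}.

\section{Proof of Proposition \ref{prop:odd}: The refinement for odd $k$}\label{sec:odd}

\subsection{Setup}

As in \cite{Das}, we now sample from Behrend's set \cite{Behrend}. We will use the sphere from which that set is built, as well as its lack of progressions. We need three definitions for a finite set $B\subseteq\RR$.
\begin{itemize}
\item $B$ is \emph{spherical} if there is an injection $\phi$ from $B$ to a Euclidean sphere centered at the origin such that $\phi(a)+\phi(b)=\phi(c)+\phi(d)$ whenever $a+b=c+d$.
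\item $B$ is \emph{light} if $\abs Y\ge2r(Y)+1$ for every nonempty $Y\subseteq B$. This corresponds to the $2$-light condition of \cite{Das}.
\item $B$ is an \emph{$m$-star} if it is the union of $m$ disjoint two-element sets with the same sum. The name is adapted from \cite{DasGap}.
\end{itemize}
The first two properties pass to subsets. There are again two steps.

\begin{lemma}\label{lem:odd-random}
For fixed $k\ge3$ and large $n$, there is an $n$-element set $A\subseteq[\lceil n^{2-1/k}\rceil]$ whose $k$-element subsets are all light and spherical.
\end{lemma}

\begin{lemma}\label{lem:odd-rep}
Let $m\ge0$ be an integer. If $B$ is light and spherical, has rank at most $m$, and contains no $(m+1)$-star, then $\rep(B)\le m(m-1)+3$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
The case $k=1$ is trivial, so let $k=2m+1\ge3$ and take $A$ from Lemma \ref{lem:odd-random}. A $k$-element subset $B$ is light, so it has rank at most $m$, and it is too small to contain an $(m+1)$-star. By Lemma \ref{lem:odd-rep},
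\[
\abs{B-B}\ge m(2m+1)-m(m-1)-3=\frac{(k+1)^2}{4}-4.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:odd-random}}

Put $N=\lceil n^{2-1/k}\rceil$, and recall Behrend's construction. Fix $h\ge3$ and let $M=\lfloor N^{1/h}/2\rfloor$. By pigeonhole, some sphere about the origin contains at least $M^{h-2}/h$ points of $\{0,\dots,M-1\}^h$. Map these points into $[N]$ by $x\mapsto1+\sum_ix_i(2M)^{i-1}$. Adding two digits never produces a carry in base $2M$, so the image is spherical. As $h$ is arbitrary, there is a spherical set $S\subseteq[N]$ of size $N^{1-o(1)}$.

Form $T$ by keeping each element of $S$ independently with probability $p=2n/\abs S$, which is less than $1$ for large $n$. By \eqref{eq:count}, for $1\le j\le k$ the expected number of $j$-element subsets of $T$ of rank at least $j/2$ is
\[
O(N^{j/2}p^j)=n^{\frac{j}{2k}+o(1)}=o(n).
\]
After we delete one element from each of these subsets, the expected number of elements left is $2n-o(n)$. So some outcome leaves at least $n$ elements, and any $n$ of them form a suitable $A$. \qed

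\subsection{Proof of Lemma \ref{lem:odd-rep}}

We use two properties of a spherical set $B$. First, a sphere has no three collinear points, so $B$ has no three-term arithmetic progression. In particular, every relation involves four distinct elements. Second, if $\abs B\ge2$, then
\begin{equation}\label{eq:far}
\deg(u)\le\abs B-2\qquad\text{for every }u\in B.
\end{equation}
To see this, let $f(x)=\langle\phi(u),\phi(x)\rangle$. This function has its unique maximum on $B$ at $u$; let $a\ne u$ minimize it. A relation $e_a+e_b-e_u-e_c$ would give $f(c)=f(a)+f(b)-f(u)<f(a)$, which is impossible. So $a$ is not a neighbor of $u$.

We now prove the lemma by induction on $\abs B$, for all $m$ at once. By Lemma \ref{lem:rep}, we may assume that $r(B)=m\ge1$. By \eqref{eq:del-rep} and induction, we may also assume that every element has a neighbor. Then $r(B\setminus\{u\})\le m-1$ for every $u\in B$. Since $B$ is light, $\abs B\ge2m+1$. Let $V$ be the span of the relations of $B$.

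\medskip\noindent\emph{Case 1: $B$ contains an $m$-star $C$.}
Let $\sigma$ be the common sum of its pairs, and choose $u\in B\setminus C$. Lemma \ref{lem:rep} gives $\rep(B\setminus\{u\})\le m(m-1)$, so by \eqref{eq:del-rep} it is enough to show that $\deg(u)\le3$.

The subspace $W\subseteq V$ on which the $u$-coordinate vanishes has dimension $m-1$. It is therefore spanned by the $m-1$ independent relations that equate one pair of $C$ with each of the others. Hence every vector of $W$ is supported on $C$ and has equal coordinates at $x$ and $\sigma-x$ for all $x\in C$.

Fix a relation $e_u+e_w-e_y-e_z$. Let $a\notin\{y,z\}$ be a neighbor of $u$, with relation $e_u+e_c-e_a-e_b$. The difference of these relations,
\[
e_c+e_y+e_z-e_a-e_b-e_w,
\]
lies in $W$ and is negative at $a$. So $a\in C$, and the vector is also negative at $\sigma-a\ne a$. Thus $\sigma-a\in\{b,w\}$. If $\sigma-a=b$, then $u+c=\sigma$ and $C\cup\{u,c\}$ is an $(m+1)$-star, which is excluded. So all neighbors of $u$ lie in $\{y,z,\sigma-w\}$.

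\medskip\noindent\emph{Case 2: $B$ contains no $m$-star.}
Any relation gives a $2$-star, so $m\ge3$. It is enough to find $u$ with $\deg(u)\le2m-2$, because then \eqref{eq:del-rep} and induction, with $m-1$ in place of $m$, give
\[
\rep(B)\le(m-1)(m-2)+3+(2m-2)=m(m-1)+3.
\]
Suppose instead that all degrees are at least $2m-1$. If $\abs B=2m+1$, then by \eqref{eq:far} all degrees equal $2m-1$. But a graph cannot have an odd number of vertices of odd degree. So $\abs B\ge2m+2$.

By Lemma \ref{lem:min}, $V$ has a basis of relations $R_1,\dots,R_m$ in each of which $v=\min B$ appears. Every element of $B$ appears in some relation, and hence in some $R_i$. The elements other than $v$ number at least $2m+1$ and make $3m$ appearances in total. So at least $2(2m+1)-3m>m$ of them appear only once, and two of these, say $u$ and $w$, appear in the same $R_i$. Expanding in the basis, we see that $w$ appears in every relation in which $u$ does, and that their signs either always agree or always differ.

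If the signs agree, the relations through $u$ have the form $u+w=y+z$. There is no $m$-star, so there are at most $m-2$ such pairs $\{y,z\}$, and $\deg(u)\le2m-4$.

If the signs differ, the relations through $u$ have the form $u-w=y-z$, and the neighbors of $u$ are $w$ and the elements $y$. The pairs $\{y,z\}$ are disjoint, since $B$ has no three-term progression. So these relations, one for each pair, are independent, and there are at most $m$ of them. Thus $\deg(u)\le m+1\le2m-2$.

Both alternatives contradict our assumption on the degrees. \qed

\section{Proof of Theorem \ref{thm:lower}: The lower bounds}\label{sec:lower}

The argument in this section is that of \cite[Section 4]{Das}, which builds on \cite{Li}.

\begin{lemma}\label{lem:find}
Let $s,t,M$ be positive integers. If $\abs{A-A}\le M$ and $\abs A\ge8sM^{1-2^{-t}}$, then $A$ has a subset $B$ with
\[
\abs B=2^ts\qquad\text{and}\qquad\abs{B-B}\le3^{t-1}s^2+\frac{3^{t-1}-1}{2}.
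\]
\end{lemma}

\begin{proof}
Write $n=\abs A$ and induct on $t$. Let $t=1$. On $A^2$, the expression $a-b$ takes at most $3M$ values. By the Cauchy--Schwarz inequality, $a-b=c-d$ has at least $n^4/(3M)\ge(2s+1)n^2$ solutions in $A^4$. So for some $a$ and $d$, the sum $a+d$ has at least $2s+1$ representations $b+c$, and $A$ contains an $s$-star $B$. This star is a translate of a set $\{\pm y_1,\dots,\pm y_s\}$ with $0<y_1<\dots<y_s$. Its positive differences are the numbers $2y_i$ and $y_j\pm y_i$ for $i<j$, so there are at most $s^2$ of them.

Now let $t\ge2$. Some $d>0$ is the difference of at least
\[
\frac1M\binom n2\ge\frac{n^2}{4M}\ge16sM^{1-2^{1-t}}
\]
pairs in $A$. These pairs are the edges of a union of paths, so we can select at least half of them so that no two meet. Let $A'$ be the set of smaller elements of the selected pairs. The inductive hypothesis applies to $A'$ and gives a subset $B'$. Put $B=B'\cup(B'+d)$, which is a disjoint union contained in $A$. Every positive difference of $B$ is $d$, or is one of $x$, $x+d$, $\abs{x-d}$ for some $x\in B'-B'$. Hence $\abs{B-B}\le3\abs{B'-B'}+1$, which gives the stated bound.
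\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $s=k/2^t$, and let $A$ be an $n$-element set with the local property in question. Then $A$ has no subset $B$ as in Lemma \ref{lem:find}, so $n<8s\abs{A-A}^{1-2^{-t}}$. That is, $\abs{A-A}>(n/(8s))^{1+\frac1{2^t-1}}$.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
For even $k$, Theorem \ref{thm:upper} with $D=k/2$ and Theorem \ref{thm:lower} with $t=1$ give
\[
g(n,k,k^2/4)=O(n^{2-2/k})\qquad\text{and}\qquad g(n,k,k^2/4+1)=\Omega(n^2).
\]
For $k=2s+1$, Proposition \ref{prop:odd} bounds the threshold from below. Conversely, suppose that $\abs A=n\ge k$ and $\abs{A-A}\le(n/(8s))^2$. By Lemma \ref{lem:find}, some $2s$ elements of $A$ have at most $s^2$ differences. Adding any further element gives $k$ elements with at most $s^2+2s<(k+1)^2/4$ differences. So $g(n,k,(k+1)^2/4)=\Omega(n^2)$.
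\end{proof}

The other corollaries in \cite{Das} concern thresholds for exponents $1<c<2$, bounds for $\ell=ak^2$, and the number of distinct exponents of $g$. They are derived in \cite[Section 5]{Das} from the statements of \eqref{eq:das} and Theorem \ref{thm:lower}, so those derivations apply unchanged.

\end{document}
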